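\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A fixed point theorem for direct sums]{A short proof of the fixed point theorem for direct
sums with strictly monotone norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that $X\oplus Y$, with a strictly monotone norm, has the weak
fixed point property whenever $X$ has this property and $Y$ has property asymptotic (P). The result
was obtained by Prus and Wi\'{s}nicki under additional assumptions on $X$, and by Wi\'{s}nicki in
general. The iterated constructions of invariant sets in the earlier proofs are replaced by a lemma
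about a single nonexpansive mapping.
\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space is called nonexpansive when
$$\|Tu-Tv\|\leq \|u-v\|\qquad (u,v\in C).$$
The space has the weak fixed point property (WFPP) if each nonexpansive self-mapping of each of its
nonempty weakly compact convex subsets fixes some point.

The first theorems on this property date from 1965. They are due to F.~Browder \cite{Br} and
D.~G\"{o}hde \cite{God} for uniformly convex spaces, and to W.~A.~Kirk \cite{Ki} for spaces with
weak normal structure. In 1981, D.~Alspach \cite{Al} found that $L_1[0,1]$ fails WFPP, and in 1985,
P.-K.~Lin \cite{Li} established WFPP for all spaces with a 1-unconditional basis. A proof for all
reflexive spaces has recently been announced \cite{OA}. The classical theory is presented in
\cite{GoKi}.

Work on direct sums began with the permanence of normal structure and related conditions, see
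L.~P.~Belluce, W.~A.~Kirk and E.~F.~Steiner \cite{BKS}, T.~Landes \cite{La}, and B.~Sims and
M.~Smyth \cite{SiSm}. S.~Prus and A.~Wi\'{s}nicki \cite[Theorem 1]{PrWi} proved that a strictly
monotone sum $X\oplus Y$ has WFPP if $Y$ has property asymptotic (P) and $X$ has both WFPP and the
weak Banach--Saks property. Their proof takes place in an ultrapower and relies on a uniform
Banach--Saks theorem of Rakov. In 2011, Wi\'{s}nicki \cite[Theorem 3.4]{Wi1} removed the
Banach--Saks assumption, and he later published a nonstandard version of the same argument
\cite{Wi2}. For uniformly convex norms on $\mathbb{R}^2$, a theorem with a different condition on
$Y$ was obtained by M.~Szczepanik \cite{Sz}.

The simplest earlier proof known to us is that of \cite{Wi1}. For every depth $k$ it builds a
doubly indexed family of sets by alternately applying $T$ and taking convex hulls. A second
induction shows that the points of these sets lie almost on metric segments, and a third adds up
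the errors, which have been chosen in advance from a modulus of monotonicity.

In Section 3 we prove the theorem, also without the Banach--Saks assumption, and we need none of
this machinery. We fix an approximate fixed point sequence and treat, one at a time, the
nonexpansive mappings which have it as an approximate fixed point sequence. Lemma \ref{key} shows
that each of them sends the weak limit of the sequence into $X\times\{0\}$. The images of this one
point already form a convex $T$-invariant set, so no such set has to be built by induction. Apart
from the Kuratowski--Zorn lemma, the proof uses only the contraction principle and the theorems of
Eberlein--\v{S}mulian and Mazur.

\section{Preliminaries}

Let $T$ be a nonexpansive self-mapping of a nonempty weakly compact convex set. By weak compactness
and the Kuratowski--Zorn lemma, the family of its nonempty closed convex $T$-invariant subsets has
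a minimal element $K$. We call $K$ a minimal invariant set. A sequence $(w_n)$ in $K$ with
$\|Tw_n-w_n\|\to 0$ is called an approximate fixed point sequence.

We need only the easier half of the lemma of K.~Goebel \cite{Go} and L.~Karlovitz \cite{Ka}, and we
include its standard proof.

\begin{lemma}\label{const}
A minimal invariant set $K$ contains a weakly convergent approximate fixed point sequence $(w_n)$
such that, for some $d\geq 0$,
\begin{equation}\label{d}
\lim_{n\to\infty}\|z-w_n\|=d\quad\text{for every } z\in K.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z_0\in K$. The fixed points $w_n$ of the contractions $z\mapsto \frac1n z_0+(1-\frac1n)Tz$
form an approximate fixed point sequence. After passing to a subsequence, $(w_n)$ converges weakly
and $\|z_0-w_n\|$ tends to some $d$. For any subsequence $(w_{n_k})$, the function
$r(z)=\limsup_k\|z-w_{n_k}\|$ is convex and continuous, and $r(Tz)\leq r(z)$. By minimality, each
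of its nonempty sublevel sets is all of $K$. Hence $r$ is constant, with value $r(z_0)=d$. As the
subsequence was arbitrary, (\ref{d}) follows.
\end{proof}

The asymptotic diameter of a bounded sequence $(y_n)$ is
$$\diam_a(y_n)=\lim_{n\to\infty}\sup_{k,l\geq n}\|y_k-y_l\|.$$
A Banach space $Y$ has property asymptotic (P) if
$$\liminf_{n\to\infty}\|y_n\|<\diam_a(y_n)$$
for all weakly null sequences $(y_n)$ in $Y$ with $\diam_a(y_n)>0$. This condition follows from
weak uniform normal structure, and it is equivalent to the generalized Gossez--Lami Dozo property,
which is the form used in \cite{Wi1}; see \cite{SiSm}.

\section{Results}

We order $\mathbb{R}^2$ coordinatewise. A norm $\|\cdot\|_Z$ on $\mathbb{R}^2$ is strictly monotone
if $\|\alpha\|_Z<\|\beta\|_Z$ whenever $0\leq\alpha\leq\beta$ and $\alpha\neq\beta$. Throughout this
section such a norm is fixed, and $X\oplus_Z Y$ is the product of Banach spaces $X$ and $Y$ normed
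by
$$\|(x,y)\|=\|(\|x\|,\|y\|)\|_Z.$$
The coordinate mappings $P(x,y)=x$ and $Q(x,y)=y$ are bounded linear operators.

Our first two lemmas are variants of \cite[Lemmas 4 and 5]{PrWi}.

\begin{lemma}\label{small}
Suppose that $Y$ has property asymptotic (P). Let $w_n=(x_n,y_n)$ be a weakly null sequence in
$X\oplus_Z Y$ such that
$$\lim_{n\to\infty}\|w_m-w_n\|=\lim_{n\to\infty}\|w_n\|=d\quad\text{for every } m.$$
Then a subsequence of $(y_n)$ tends to $0$ in norm.
\end{lemma}

\begin{proof}
We may assume that $\|x_n\|\to a$ and $\|y_n\|\to b$, so that $\|(a,b)\|_Z=d$. Since $(x_n)$ is
weakly null, $\liminf_n\|x_m-x_n\|\geq\|x_m\|$ for each $m$. Selecting terms one after another, we
may therefore also assume that
$$\|x_m-x_n\|\geq \|x_m\|-\tfrac1m,\qquad \|w_m-w_n\|\leq d+\tfrac1m\qquad (m<n).$$
Put $c=\diam_a(y_n)$. Taking limits along pairs $m<n$ with $m\to\infty$ and $\|y_m-y_n\|\to c$, we
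get $\|(a,c)\|_Z\leq d=\|(a,b)\|_Z$. Thus $c\leq b$ by strict monotonicity, and property asymptotic
(P) forces $c=0$. So $(y_n)$ is a Cauchy sequence, and its limit is its weak limit $0$.
\end{proof}

\begin{lemma}\label{seg}
If $(p_n)$, $(q_n)$ are bounded sequences in $X\oplus_Z Y$ and
$\|p_n\|+\|q_n\|-\|p_n+q_n\|\to 0$, then
$$\|Qp_n\|+\|Qq_n\|-\|Q(p_n+q_n)\|\to 0.$$
\end{lemma}

\begin{proof}
For $v\in X\oplus_Z Y$ write $|v|=(\|Pv\|,\|Qv\|)\in\mathbb{R}^2$. The vectors
$\alpha_n=|p_n+q_n|$ and $\beta_n=|p_n|+|q_n|$ satisfy $0\leq\alpha_n\leq\beta_n$ and
$$\|p_n+q_n\|=\|\alpha_n\|_Z\leq\|\beta_n\|_Z\leq\|p_n\|+\|q_n\|.$$
Any cluster point $(\alpha,\beta)$ of the bounded sequence $((\alpha_n,\beta_n))$ thus has
$0\leq\alpha\leq\beta$ and $\|\alpha\|_Z=\|\beta\|_Z$, whence $\alpha=\beta$. Therefore
$\beta_n-\alpha_n\to 0$, and the second coordinate gives the assertion.
\end{proof}

The next lemma is the main step.

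\begin{lemma}\label{key}
Let $K\subset X\oplus_Z Y$ be a bounded closed convex set, and let $(w_n)$ be a weakly null
sequence in $K$ which satisfies (\ref{d}) and $\|Qw_n\|\to 0$. If $F:K\to K$ is nonexpansive and
$\|Fw_n-w_n\|\to 0$, then $QF(0)=0$.
\end{lemma}

\begin{proof}
Note that $\|QFw_n\|\to 0$. For a nonempty norm compact convex set $C\subset K$ put
$\varphi(C)=\max_{z\in C}\|QFz\|$. We claim that
\begin{equation}\label{step}
\limsup_{n\to\infty}\varphi\bigl(\conv(C\cup\{w_n\})\bigr)\leq\varphi(C).
\end{equation}
Let $u_n$ be a point at which $\|QF(\cdot)\|$ attains its maximum on $\conv(C\cup\{w_n\})$. It lies
on a segment joining some $z_n\in C$ to $w_n$. The functions $z\mapsto\|z-w_n\|$ are 1-Lipschitz,
so the convergence in (\ref{d}) is uniform on the compact sets $C$ and $F(C)$. Hence
$\|z_n-w_n\|\to d$ and $\|Fz_n-w_n\|\to d$, and consequently
\begin{align*}
\|Fz_n-Fu_n\|+\|Fu_n-Fw_n\|&\leq\|z_n-u_n\|+\|u_n-w_n\|\\
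&=\|z_n-w_n\|=\|Fz_n-Fw_n\|+o(1).
\end{align*}
Lemma \ref{seg}, applied to $p_n=Fz_n-Fu_n$ and $q_n=Fu_n-Fw_n$, yields
$$\|QFu_n-QFw_n\|\leq\|QFz_n-QFw_n\|+o(1).$$
Since $QFw_n\to 0$, we obtain $\|QFu_n\|\leq\varphi(C)+o(1)$, which is (\ref{step}).

Given $\varepsilon>0$, pick $n_1$ with $\|QFw_{n_1}\|<\varepsilon$. By (\ref{step}) we can
successively choose $n_1<n_2<\dots$ so that
$$\varphi\bigl(\conv\{w_{n_1},\dots,w_{n_k}\}\bigr)<\varepsilon\quad\text{for every } k.$$
By Mazur's theorem, $0$ is a norm limit of convex combinations of the vectors $w_{n_k}$. Hence
$\|QF(0)\|\leq\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{theorem}\label{main}
If $X$ has WFPP and $Y$ has property asymptotic (P), then $X\oplus_Z Y$ has WFPP for every strictly
monotone norm $\|\cdot\|_Z$.
\end{theorem}

\begin{proof}
Let $T$ be a nonexpansive self-mapping of a nonempty weakly compact convex subset of
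$X\oplus_Z Y$. Take a minimal invariant set $K$ and a sequence $(w_n)$ as in Lemma \ref{const}.
After a translation, $(w_n)$ converges weakly to $0\in K$. By (\ref{d}) and Lemma \ref{small} we
can pass to a subsequence with $\|Qw_n\|\to 0$.

Let $\mathcal{F}$ consist of all nonexpansive mappings $F:K\to K$ such that $\|Fw_n-w_n\|\to 0$.
This family is convex and contains the identity. It also contains $T\circ F$ along with $F$,
because
$$\|TFw_n-w_n\|\leq\|Fw_n-w_n\|+\|Tw_n-w_n\|.$$
The set
$$M=\{F(0):F\in\mathcal{F}\}$$
is therefore nonempty, convex and $T$-invariant. So is its closure, which must then be $K$. By
Lemma \ref{key}, $M\subset X\times\{0\}$, and hence $K\subset X\times\{0\}$. The norm on this
subspace is a constant multiple of the norm of $X$. Thus $x\mapsto PT(x,0)$ is a nonexpansive
self-mapping of the weakly compact convex set $P(K)\subset X$. It has a fixed point $x$, and then
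$T(x,0)=(x,0)$.
\end{proof}

\begin{remark}
The plan of finding an invariant subset of $X\times\{0\}$ by means of metric segments is due to
Prus and Wi\'{s}nicki \cite{PrWi}. Adjoining the vectors $w_n$ one by one to compact convex sets
and then applying Mazur's theorem is taken from Wi\'{s}nicki \cite{Wi1}, and the estimate behind
Lemma \ref{seg} occurs in the proof of his Lemma 3.3. The use of the orbit of a point under a convex
semigroup of nonexpansive mappings as an invariant set goes back to R.~E.~Bruck \cite{Bru}.
Semigroups of this kind, generated by resolvents and asymptotically fixing approximate fixed point
sequences, are used on minimal sets by C.~S.~Barroso \cite{Ba}, who draws on \cite{OA}. Our
contribution is Lemma \ref{key} and the observation that, together with such an orbit, it replaces
the constructions in \cite[proof of Theorem 1]{PrWi} and \cite[Lemmas 3.1--3.3]{Wi1}.
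\end{remark}

Both theorems of \cite{PrWi} are special cases.

\begin{corollary}
Let $Y$ have property asymptotic (P). Suppose that $X$ has the weak Banach--Saks property and WFPP,
or that $X$ has a 1-unconditional basis. Then every strictly monotone sum $X\oplus_Z Y$ has WFPP.
\end{corollary}

\begin{proof}
In the first case Theorem \ref{main} applies directly. In the second it applies because a Banach
space with a 1-unconditional basis has WFPP \cite[Theorem 1]{Li}.
\end{proof}

\end{document}
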